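\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Qu}[Thm]{Question}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\vol}{vol}
\newcommand{\bd}{\partial}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

\begin{document}

\title[Expander manifolds without expander graphs]
{A discontinuous isoperimetric profile and expander manifolds
without expander graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short self-contained proofs of two theorems of Papasoglu and
Swenson: the isoperimetric profile of a complete connected surface can be
discontinuous, and a 3-sphere or 3-ball of volume 1 can be arbitrarily hard
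to cut. The surface is made of squares joined in pairs by bands, and the
sphere is a Berger sphere. In both cases the estimate comes from joining two
random points by three arcs.
\end{abstract}

\maketitle

\section{Introduction}

An expander is a sparse graph that is hard to cut in two. Papasoglu and
Swenson \cite{PS} gave a name to the corresponding property of Riemannian
manifolds.

\begin{Def}
Closed Riemannian $k$-manifolds $X_1,X_2,\dots$ of volume 1 form an
\textit{expander sequence} if no smooth hypersurface of $(k-1)$-volume less
than $n$ divides $X_n$ into two open sets of volume at least $1/n$.
\end{Def}

They built such sequences by thickening expander graphs and drew two
conclusions. We prove both here without expander graphs.

The first concerns the \textit{isoperimetric profile} of a Riemannian
$k$-manifold $X$,
$$I_X(t)=\inf\{\vol_{k-1}(\bd\Omega):\vol_k(\Omega)=t\},
\qquad 0<t<\vol_k(X),$$
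the infimum being over open sets with smooth boundary, connected or not.
This function is continuous when $X$ is compact (Gallot \cite{Ga}) and under
various curvature assumptions (see Ritor\'e \cite{Ri}). Adams, Morgan and
Nardulli \cite{AMN} found a discontinuous profile on a manifold with density.
Nardulli and Pansu \cite{NP} found one on a Riemannian 3-manifold, using the
Heisenberg isoperimetric inequality, and left dimension 2 as a question. The
answer given in \cite{PS} is that there is a complete connected surface with
discontinuous profile. This is Theorem \ref{surface} below.

The second conclusion is that, for all $\epsilon,M>0$, there are a 3-sphere
and a 3-ball of volume 1 which no surface of area at most $M$ divides into
two parts of volume greater than $\epsilon$. This is Theorem \ref{sphere}
below. Constructions of this kind go back to Burago and Ivanov \cite{BI}; see
also Guth \cite{Gu}. Glynn-Adey and Zhu \cite{GAZ} treated cuts of a ball by
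discs, and Berdnikov \cite{Be} made the expander construction quantitative.

The proofs in \cite{PS} use the existence of expander graphs, isoperimetric
inequalities in the round sphere and in the ball, and a case analysis of the
way a cut meets each piece. We replace all of this by one observation. If a
cut separates two points, it meets every path between them. So if two random
points can be joined by three arcs, each unlikely to meet a given small cut,
then a small cut rarely separates two random points, and one of its sides
must be small. In section 2 the three arcs are straight segments. In
section 3 they come from the Euler angles. Beyond Fubini's theorem and the
area formula, we use only routine gluing of metrics. None of the papers
cited is needed in the proofs.

Several ideas are borrowed. The chain of surfaces with areas tending to 1
follows \cite{AMN}, \cite{NP} and \cite{PS}. Surfaces modelled on graphs
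appear in the work of Buser \cite{Bu}, and thickened complete graphs in that
of Colin de Verdi\`ere \cite{CdV}. Bounding a cut by means of evenly spread
paths is the canonical path method of Jerrum and Sinclair \cite{JS}. Its
version for groups, in which one averages over translations, is standard;
see Aldous \cite{Al} and Coulhon and Saloff-Coste \cite{CS}. It is known that
Berger spheres of volume 1 can have large first eigenvalue (Urakawa
\cite{Ur}) and large Simon--Smith width (Ambrozio and Montezuma \cite{AM}).
Eldredge, Gordina and Saloff-Coste \cite{EGS} proved uniform diameter
estimates and Poincar\'e inequalities for left-invariant metrics on $S^3$,
and the stretching of one direction that we use is analogous to that in
\cite{NP}. What we add is the surface of Proposition \ref{block}, and the
observation that these elementary methods suffice for both theorems.

\section{A surface with discontinuous profile}

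We look for surfaces of area about $1+\tau$, with $\tau$ small, in which a
set of area $v\le 1$ has boundary length at least about $v$. In a chain of
such surfaces joined by thin tubes, it is cheap to enclose an area slightly
greater than 1 but expensive to enclose area 1.

Fix $0<\tau\le 1$ and put $V=1+\tau$. Choose an integer $N$ so large that
$s=\sqrt{V/N}$ is at most $\tau/6$. Let $Q_1,\dots,Q_N$ be disjoint copies of
the square $[0,s]^2$. Their union $Q$ has area $Ns^2=V$.

Pick disjoint closed intervals $J_1,\dots,J_N\subset(0,s)$ of length
$w=s/(2N)$, and let $C_{ij}$ be the column $J_j\times[0,s]$ in $Q_i$. For
each pair $i<j$ join the top of $C_{ij}$ to the top of $C_{ji}$ by a
\textit{band}, that is, a Euclidean rectangle of width $w$ and arbitrary
positive length. The squares and bands form a connected flat surface $P$
with polygonal boundary, which we call a \textit{$\tau$-block}.

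The columns $C_{ij},C_{ji}$ and the band between them form a rectangle
$R_{ij}=R_{ji}$ of width $w$ (see figure \ref{fig}). We also put
$R_{ii}=C_{ii}$. Different unordered pairs $\{i,j\}$ give disjoint
rectangles.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=0.7]
\fill[gray!25] (1.7,0) rectangle (2.1,5.2);
\draw (0,0) rectangle (2.4,2.4);
\draw (1.2,2.8) rectangle (3.6,5.2);
\draw (1.7,2.4) rectangle (2.1,2.8);
\draw[very thick] (0,0.9)--(2.4,0.9) (1.2,4.3)--(3.6,4.3) (1.85,0)--(1.85,5.2);
\fill (0.6,0.9) circle (3pt) node[above] {$x$};
\fill (3,4.3) circle (3pt) node[below] {$y$};
\node[left] at (0,1.9) {$Q_i$};
\node[left] at (1.2,4.9) {$Q_j$};
\end{tikzpicture}
\end{center}
\caption{The rectangle $R_{ij}$ (shaded) and three segments joining $x$ to
$y$. The square $Q_j$ is drawn upside down.}
\label{fig}
\end{figure}

\begin{Prop}\label{block}
Let $\Omega$ be an open set in a Riemannian surface containing $P$. Put
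$v=\area(\Omega\cap Q)$ and $L=\length(\bd\Omega\cap P)$, where length means
1-dimensional Hausdorff measure. Then
$$v(V-v)\le\tau L.$$
In particular, if $v\le1$ then $v\le L$.
\end{Prop}

\begin{proof}
Choose $x,y\in Q$ independently and uniformly, say $x\in Q_i$ and
$y\in Q_j$. Let $H_x$ and $H_y$ be the horizontal segments that cross these
squares through $x$ and $y$. Choose $\sigma$ uniformly among the vertical
segments that run the whole length of $R_{ij}$. Since $\sigma$ crosses both
squares from bottom to top, $H_x\cup\sigma\cup H_y$ is connected. With
probability $2v(V-v)/V^2$ exactly one of $x,y$ lies in $\Omega$, and then
one of the three segments meets $\bd\Omega$.

Orthogonal projection of a rectangle onto a side does not increase length.
Hence $H_x$ meets $\bd\Omega$ with probability at most
$$\frac1N\sum_{i}\frac{\length(\bd\Omega\cap Q_i)}{s}\le\frac{L}{Ns}.$$
The same holds for $H_y$, while $\sigma$ meets $\bd\Omega$ with probability
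at most
$$\frac1{N^2}\sum_{i,j}\frac{\length(\bd\Omega\cap R_{ij})}{w}
\le\frac{2L}{N^2w}=\frac{4L}{Ns}.$$
Adding, we get $2v(V-v)/V^2\le 6L/(Ns)=6sL/V$, so
$v(V-v)\le 3sVL\le\tau L$. If $v\le1$ then $V-v\ge\tau$, which gives the
last assertion.
\end{proof}

To assemble the blocks we use the fact that an open set $W$ of finite volume
can be \textit{shrunk}: its volume can be made as small as we like by
changing the metric only on a compact subset of $W$. Indeed, take a compact
$K\subset W$ that carries nearly all the volume. Multiply the metric by a
smooth function with values in $(0,1]$ which is very small on $K$ and equals
1 outside a compact subset of $W$.

\begin{Thm}\label{surface}
There is a smooth complete connected Riemannian surface $S$ such that $I_S$
is discontinuous at $1$. More precisely, $I_S(1)\ge2/3$, while
$I_S(a_n)\to0$ for some sequence $a_n\to1$.
\end{Thm}

\begin{proof}
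For $n\ge1$ put $\delta_n=10^{-n}$. Let $P_n$ be a $(1/n)$-block whose bands
have total area less than $\delta_n$, and let $K_n$ be the union of its
squares. Enlarging the squares and bands slightly and rounding the corners,
we place $P_n$ in the interior of a flat surface with smooth boundary.
Capping off the boundary circles gives a closed connected surface
$\Sigma_n\supset P_n$.

Form the connected sum $S=\Sigma_1\#\Sigma_2\#\cdots$ by removing discs away
from the blocks and joining $\Sigma_n$ to $\Sigma_{n+1}$ by a flat cylinder
$T_n$ of length 1 and circumference $\delta_n$. A partition of unity gives a
smooth metric on $S$ that agrees with the flat metrics on all the $P_n$ and
$T_n$. Let $W_n$ be the part of $\Sigma_n$ that remains in $S$ and lies
outside the blocks and cylinders. Shrink $W_n$ until its area is less than
$\delta_n$.

Let $D_n$ be the closure of $P_n\cup W_n\cup T_n$. These compact sets cover
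$S$, and
$$\area(K_n)=1+\frac1n,\qquad \area(D_n\setminus K_n)<3\delta_n,\qquad
\length(\bd D_n)\le11\delta_n.$$
A path that starts in $P_1$ and leaves $D_1\cup\dots\cup D_n$ crosses $n$
cylinders, so it has length at least $n$. Thus bounded sets are relatively
compact and $S$ is complete. The numbers $a_n=\area(D_n)$ tend to 1, and
$I_S(a_n)\le11\delta_n\to0$.

Now let $\Omega\subset S$ be an open set of area 1 with smooth boundary. For
every $n$ we have $\area(\Omega\cap K_n)\le1$, so Proposition \ref{block}
gives
\begin{align*}
\length(\bd\Omega)\ge\sum_n\length(\bd\Omega\cap P_n)
&\ge\sum_n\area(\Omega\cap K_n)\\
&\ge1-\sum_n3\delta_n=\frac23.\qedhere
\end{align*}
\end{proof}

\begin{Rem}\label{closed}
The blocks also give an expander sequence of closed surfaces. Place a
$\tau$-block with short bands in a closed surface $\Sigma$, and shrink
$\Sigma\setminus P$ so that $\area(\Sigma\setminus Q)<\tau$. If a curve
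divides $\Sigma$ into two open sets of area at least $2\tau^{1/3}$, then both
$v$ and $V-v$ are at least $\tau^{1/3}$, so the curve has length at least
$\tau^{-1/3}$. Now let $\tau\to0$ fast enough and normalize the areas.
\end{Rem}

\section{Spheres and balls hard to cut}

\begin{Def}
Let $X$ be a Riemannian 3-sphere or closed 3-ball, and let $F\subset X$ be a
compact smooth surface, possibly disconnected and possibly with boundary. As
in \cite{PS}, $F$ \textit{cuts an $\epsilon$-piece} of $X$ if $X\setminus F$
is the disjoint union of two open sets of volume greater than $\epsilon$.
\end{Def}

Regard $S^3$ as the group of unit quaternions. The vector fields
$p\mapsto p\qi,\ p\qj,\ p\qk$ are orthonormal in the round metric, which has
volume $2\pi^2$. For $r>0$ let $g_r$ be the Berger metric in which they are
orthogonal and have lengths
$$r,\qquad r,\qquad \frac1{2\pi^2r^2}.$$
For every $r$, the volume measure of $g_r$ is the normalized round measure
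$\mu$. It has total mass 1 and is invariant under left and right
multiplication. From now on lengths and areas refer to $g_r$.

Any $q\in S^3$ can be written as $q=e^{\alpha\qi}\cos b+e^{\beta\qi}\qj\sin b$
with $|\alpha|,|\beta|\le\pi$ and $0\le b\le\pi/2$. Put $a=(\alpha+\beta)/2$
and $c=(\alpha-\beta)/2$. Since $\qj e^{c\qi}=e^{-c\qi}\qj$ and
$|a|+|c|=\max(|\alpha|,|\beta|)$, we obtain the Euler angle decomposition
\begin{equation}\label{euler}
q=e^{a\qi}e^{b\qj}e^{c\qi},\qquad |a|+|b|+|c|\le\frac{3\pi}{2}<5.
\end{equation}
So any two points $p$ and $pq$ are joined by three arcs tangent to the two
short vector fields, of total length less than $5r$.

\begin{Prop}\label{berger}
Let $U\subset S^3$ be an open set whose boundary lies in a finite union $F$
of compact smooth surfaces. Then
$$2\mu(U)\bigl(1-\mu(U)\bigr)\le5r\area(F).$$
\end{Prop}

\begin{proof}
Let $\Delta(q)$ be the measure of the set of $p$ such that exactly one of
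$p$ and $pq$ lies in $U$. For fixed $p$, the point $pq$ is uniformly
distributed when $q$ is. By Fubini's theorem the mean of $\Delta$ is
therefore $2\mu(U)(1-\mu(U))$, and it is enough to show that
$\Delta(q)\le5r\area(F)$ for every $q$.

Let $\xi$ be $\qi$ or $\qj$. If exactly one of $p$ and $pe^{t\xi}$ lies in
$U$, then $pe^{u\xi}\in F$ for some $u$ between $0$ and $t$. So $p$ is in
the image of the map $(f,u)\mapsto fe^{-u\xi}$, where $f\in F$ and $u$ is
between $0$ and $t$. Right multiplication by $e^{-u\xi}$ preserves both the
volume and the vector field $p\mapsto p\xi$. Hence the Jacobian of this map
at $(f,u)$ is the length of the component of $f\xi$ normal to $F$, which is
at most $r$. It follows that
$$\Delta(e^{t\xi})\le|t|\,r\area(F).$$
Finally, $\Delta(qq')\le\Delta(q)+\Delta(q')$ by the right invariance of
$\mu$, so \eqref{euler} gives $\Delta(q)\le5r\area(F)$.
\end{proof}

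\begin{Thm}\label{sphere}
For all $\epsilon,M>0$ there are smooth metrics of volume $1$ on the
3-sphere and on the 3-ball such that every surface cutting an
$\epsilon$-piece has area greater than $M$. The diameters, and the area of
the boundary of the ball, can be taken arbitrarily small.
\end{Thm}

\begin{proof}
By Proposition \ref{berger}, a surface cutting an $\epsilon$-piece of
$(S^3,g_r)$ has area greater than $2\epsilon^2/(5r)$. This exceeds $M$ when
$r$ is small. The diameter is at most $5r$ by \eqref{euler}.

For the ball, take an open round ball $D\subset S^3$ so small that
$\mu(D)<1/2$ and that the area and the intrinsic diameter of $\bd D$ are
less than $r$. Let $B=S^3\setminus D$. Suppose that $B\setminus F$ is the
disjoint union of relatively open sets $U,U'$. Then $U\setminus\bd D$ is
open in $S^3$ and its boundary lies in $F\cup\bd D$, so
$$2\mu(U)\mu(U')\le5r\bigl(\area(F)+r\bigr).$$
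Rescale $B$ to have volume 1. This increases areas, and multiplies volumes
by less than 2. If $F$ cuts an $\epsilon$-piece of the rescaled ball, then
$\mu(U),\mu(U')>\epsilon/2$. The area of $F$ is then greater than
$\epsilon^2/(10r)-r$, which exceeds $M$ when $r$ is small.

A path that enters $D$ can be rerouted along $\bd D$ between its first and
last points on $\bd D$, so $B$ has diameter at most $6r$. After rescaling,
the diameter is less than $8r$ and the boundary area is less than $2r$.
\end{proof}

\begin{Rem}
It is noted in \cite{PS} that spheres and balls of higher dimension are also
hard to cut. Our argument gives this for every compact manifold $X$ of
dimension $d\ge4$. Let $Y=S^3\times[0,r]^{d-3}$ with the product metric,
where the length of $p\qk$ is changed to $1/(2\pi^2r^{d-1})$ so that
$\vol(Y)=1$. A tubular neighbourhood of $S^3\subset\mathbb R^d$ contains a
copy of $Y$, so $Y$ embeds in the interior of $X$. Extend the metric to $X$
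and shrink $X\setminus Y$ to volume less than $\epsilon/2$.

Suppose that a hypersurface $F$ of $(d-1)$-volume $A$ divides $X$ into open
sets $U,U'$, and put $m=\vol(U\cap Y)$. Pass from one random point of $Y$ to
another by changing first the $S^3$ coordinate and then the other
coordinates one at a time. The first step changes sides with probability at
most $5rA$, by the proof of Proposition \ref{berger}. Each later step does
so with probability at most $rA$, by projection onto a face of $Y$, which
has volume $1/r$. Hence $2m(1-m)\le(d+2)rA$. If $U$ and $U'$ have volume
greater than $\epsilon$ then $m,1-m>\epsilon/2$, so
$A>\epsilon^2/(2(d+2)r)$. It remains to take $r$ small and to normalize the
volume, which lies between $1$ and $1+\epsilon/2$.
\end{Rem}

\section{Discussion and a question}

Expander graphs can be avoided because neither theorem asks for bounded
degree. A square can carry any number of narrow bands, so the complete graph
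will do. The price is paid in topology. With the least admissible $N$, a
$\tau$-block has on the order of $\tau^{-4}$ bands, whereas the
corresponding surfaces in \cite{PS} have genus of order $\tau^{-2}$. Some
growth of the genus is forced in Remark \ref{closed}, since Balacheff and
Sabourau \cite{BS} showed that a closed surface of area 1 and genus $g$ is
bisected by a 1-cycle of length $O(\sqrt{g+1})$. Both the surface of
\cite{PS} and ours have infinite genus, and we do not know the answer to the
following.

\begin{Qu}
Is the isoperimetric profile of a complete connected surface of finite genus
always continuous?
\end{Qu}

\begin{thebibliography}{AMN}

\bibitem[AMN]{AMN} C. Adams, F. Morgan, S. Nardulli,
\emph{Isoperimetric profile continuous?}, Frank Morgan's blog, 2013.

\bibitem[Al]{Al} D. Aldous, \emph{On the Markov chain simulation method for
uniform combinatorial distributions and simulated annealing},
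Probab. Engrg. Inform. Sci. 1 (1987), 33--46.

\bibitem[AM]{AM} L. Ambrozio, R. Montezuma, \emph{On the min-max width of
unit volume three-spheres}, arXiv:1809.03638.

\bibitem[BS]{BS} F. Balacheff, S. Sabourau, \emph{Diastolic and
isoperimetric inequalities on surfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 43
(2010), 579--605.

\bibitem[Be]{Be} A. Berdnikov, \emph{Parsimonious cones}, arXiv:2211.14675.

\bibitem[BI]{BI} D. Burago, S. Ivanov, \emph{On asymptotic isoperimetric
constant of tori}, Geom. Funct. Anal. 8 (1998), 783--787.

\bibitem[Bu]{Bu} P. Buser, \emph{Cubic graphs and the first eigenvalue of a
Riemann surface}, Math. Z. 162 (1978), 87--99.

\bibitem[CdV]{CdV} Y. Colin de Verdi\`ere, \emph{Construction de laplaciens
dont une partie finie du spectre est donn\'ee}, Ann. Sci. \'Ec. Norm.
Sup\'er. 20 (1987), 599--615.

\bibitem[CS]{CS} T. Coulhon, L. Saloff-Coste, \emph{Isop\'erim\'etrie pour
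les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana 9 (1993),
293--314.

\bibitem[EGS]{EGS} N. Eldredge, M. Gordina, L. Saloff-Coste,
\emph{Left-invariant geometries on $\mathrm{SU}(2)$ are uniformly doubling},
arXiv:1708.03021.

\bibitem[Ga]{Ga} S. Gallot, \emph{In\'egalit\'es isop\'erim\'etriques et
analytiques sur les vari\'et\'es riemanniennes}, Ast\'erisque 163--164
(1988), 31--91.

\bibitem[GAZ]{GAZ} P. Glynn-Adey, Z. Zhu, \emph{Subdividing
three-dimensional Riemannian disks}, arXiv:1508.03746.

\bibitem[Gu]{Gu} L. Guth, \emph{The width-volume inequality}, Geom. Funct.
Anal. 17 (2007), 1139--1179.

\bibitem[JS]{JS} M. Jerrum, A. Sinclair, \emph{Approximating the permanent},
SIAM J. Comput. 18 (1989), 1149--1178.

\bibitem[NP]{NP} S. Nardulli, P. Pansu, \emph{A complete Riemannian manifold
whose isoperimetric profile is discontinuous}, Ann. Sc. Norm. Super. Pisa
Cl. Sci. (5) 18 (2018), 537--549.

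\bibitem[PS]{PS} P. Papasoglu, E. Swenson, \emph{A surface with
discontinuous isoperimetric profile and expander manifolds}, Geom. Dedicata
206 (2020), 43--54; arXiv:1509.02307.

\bibitem[Ri]{Ri} M. Ritor\'e, \emph{Continuity of the isoperimetric profile
of a complete Riemannian manifold under sectional curvature conditions},
arXiv:1503.07014.

\bibitem[Ur]{Ur} H. Urakawa, \emph{On the least positive eigenvalue of the
Laplacian for compact group manifolds}, J. Math. Soc. Japan 31 (1979),
209--226.

\end{thebibliography}

\end{document}
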